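\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}
\newtheorem{corl}{Corollary}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\IBMO}{\operatorname{I}(\BMO)}
\newcommand{\zyg}{\Lambda_{\ast}}
\newcommand{\test}{\mathcal{C}_c^\infty}
\newcommand{\norm}[2]{\lVert #1 \rVert_{#2}}

\title{A Short Proof of the Distance Formula\\ in the Zygmund Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Nicolau and Soler i Gibert determined, up to multiplicative constants, the distance from a Zygmund function to the space $\IBMO$ of primitives of $\BMO$ functions.
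  We give a short, self-contained proof of their theorem, based on an elementary formula that recovers a function from its second differences.
  It uses no martingales, averaging over dyadic grids or wavelet bases, and it does not require compact support.
  A separate argument then shows that the estimate is in fact an equality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a continuous function $f\colon\reals\to\reals$ and a point $(x,h)$ of the upper halfplane $\reals^2_+=\reals\times(0,\infty),$ write
\begin{equation*}
  \delta_hf(x)=f(x+h)-2f(x)+f(x-h),\qquad \Delta_2f(x,h)=\frac{\delta_hf(x)}{h}.
\end{equation*}
The \emph{Zygmund class} $\zyg$ consists of those $f$ for which $\norm{f}{\ast}=\sup|\Delta_2f|$ is finite.
A locally integrable function $g$ is in $\BMO$ when
\begin{equation*}
  \norm{g}{\BMO}^2=\sup_I\frac{1}{|I|}\int_I|g(x)-g_I|^2\,dx<\infty.
\end{equation*}
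Here and below $I$ is a bounded open interval, $|I|$ is its length and $g_I$ is the mean of $g$ over it.
The continuous functions with distributional derivative in $\BMO$ form a subspace $\IBMO$ of $\zyg,$ and we are interested in
\begin{equation*}
  \dist(f,\IBMO)=\inf\{\norm{f-b}{\ast}\colon b\in\IBMO\}.
\end{equation*}

Equip $\reals^2_+$ with the measure $d\mu=dx\,dh/h,$ and let $Q_I=I\times(0,|I|).$
We call a Borel set $E\subseteq\reals^2_+$ a \emph{Carleson set} if $\sup_I\mu(E\cap Q_I)/|I|<\infty.$
For $f\in\zyg$ and $\varepsilon>0,$ put
\begin{align*}
  A(f,\varepsilon)&=\{(x,h)\in\reals^2_+\colon|\Delta_2f(x,h)|>\varepsilon\},\\
  \varepsilon_0(f)&=\inf\{\varepsilon>0\colon A(f,\varepsilon)\text{ is a Carleson set}\}.
\end{align*}
R.~Strichartz \cite{Str} described $\IBMO$ by a Carleson condition on the measure $|\Delta_2f|^2\,d\mu.$
The main result of \cite{NS}, Theorem~1 there, is the corresponding statement for the distance.

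\begin{thmA}[A.~Nicolau, O.~Soler i Gibert]
  \label{thm:NS}
  If $f\in\zyg$ has compact support, then $\dist(f,\IBMO)$ and $\varepsilon_0(f)$ are comparable, with absolute constants.
\end{thmA}

We know of two earlier approaches to this result.
The original one solves a dyadic version of the problem by discarding the small jumps of a martingale.
To return to the continuous setting it needs an estimate for the oscillation of $\Delta_2f,$ the averaging theorem of J.~Garnett and P.~Jones \cite{GJ}, and a new averaging theorem for the dyadic Zygmund class.
The second approach, due to E.~Saksman and O.~Soler i Gibert \cite{SS}, works in every dimension and discards small wavelet coefficients.
It relies on the wavelet characterisations of both spaces, and on a comparison between the level sets of the coefficients and those of $\Delta_2f.$
F.~Dai, E.~Saksman, D.~Yang, W.~Yuan and Y.~Zhang have extended the wavelet method to many other subspaces (see \cite{D1} and \cite{D2}).

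In both approaches most of the work goes into passing between a discrete family of coefficients and the function $\Delta_2f.$
We avoid this step by discarding the small values of $\Delta_2f$ itself.
This gives Theorem~\ref{thm:NS} with explicit constants and with no condition on the support.

\begin{thm}
  \label{thm:main}
  For every $f\in\zyg,$
  \begin{equation*}
    \varepsilon_0(f)\leq\dist(f,\IBMO)\leq3\,\varepsilon_0(f).
  \end{equation*}
\end{thm}

\begin{corl}
  A function $f\in\zyg$ lies in the closure of $\IBMO$ if and only if $A(f,\varepsilon)$ is a Carleson set for all $\varepsilon>0.$
\end{corl}

The proof uses one explicit linear operator $T,$ which maps bounded functions on $\reals^2_+$ into $\zyg$ and satisfies $T(\Delta_2f)=f$ up to an affine function.
The approximant is
\begin{equation*}
  b=T\bigl(\chi_{A(f,\varepsilon)}\,\Delta_2f\bigr),
\end{equation*}
where $\chi_A$ is the indicator function of $A.$
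Only basic real analysis and the Riesz representation theorem in $L^2$ are needed.
In particular, we do not assume Strichartz's theorem.

The idea of cutting a reproducing formula along a level set is due to P.~Jones, who used it to estimate the distance from a Bloch function to $\operatorname{BMOA}$ (see P.~Ghatage and D.~Zheng \cite{GZ}).
The lack of such a formula in the real variable problem is pointed out in \cite[Section~7]{NS}.
Our observation is that Calder\'on's formula \cite{Cal} for the Haar function, applied to $f',$ fills this gap, since its coefficients are exactly the numbers $\Delta_2f(x,h).$
In this case the formula reduces to a Frullani integral.
The two lemmas relating Carleson sets to $\BMO$ adapt classical localisation arguments (see \cite{FS}, \cite{Str} and Chapter~IV of \cite{Ste}), and we prove them in full.

If the indicator function is replaced by a slowly varying cutoff, the factor $3$ disappears.
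We have not found the following refinement in the literature.
It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{thm}
  \label{thm:exact}
  For every $f\in\zyg$ we have $\dist(f,\IBMO)=\varepsilon_0(f).$
\end{thm}

Section~\ref{sec:prelim} contains the reproducing formula, and the proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}.
Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, and Section~\ref{sec:open} records two questions that it suggests.

\section{Preliminaries}
\label{sec:prelim}

We write $\kappa=4\log2,$ and $cI$ for the interval concentric with $I$ of length $c|I|.$
Consider the tent kernel $K_h(x)=h^{-1}\max(1-|x|/h,0).$
It is even, nonnegative and of integral $1,$ and $h^2K_h''$ consists of the point masses $1,-2,1$ at $-h,0,h.$
Hence, in the sense of distributions,
\begin{equation}
  \label{eq:tent}
  \delta_hg=h^2(K_h\ast g)''=h^2K_h\ast g''.
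\end{equation}
Together with the triangle inequality, this gives
\begin{equation}
  \label{eq:basic}
  \norm{\delta_hg}{p}\leq\min\bigl(4\norm{g}{p},\,h^2\norm{g''}{p}\bigr),\qquad p=1,\infty.
\end{equation}
The case $p=1$ shows that $\Delta_2\varphi\in L^1(\mu)$ for every test function $\varphi\in\test(\reals).$
Thus the integrals against $\Delta_2\varphi\,d\mu$ below converge absolutely.

\begin{lemma}
  \label{lemma:identity}
  If $f\in\zyg$ and $\varphi\in\test(\reals),$ then
  \begin{equation}
    \label{eq:identity}
    \int_{\reals^2_+}\Delta_2f\,\Delta_2\varphi\,d\mu=-\kappa\int_\reals f\varphi''\,dx.
  \end{equation}
  In particular,
  \begin{equation}
    \label{eq:isometry}
    \int_{\reals^2_+}|\Delta_2\varphi|^2\,d\mu=\kappa\norm{\varphi'}{2}^2.
  \end{equation}
\end{lemma}

\begin{proof}
  For $h>0,$ set
  \begin{equation*}
    q(h)=\frac{1}{h^2}\int_\reals f\,\delta_h\varphi\,dx=\frac{1}{h^2}\int_\reals\varphi\,\delta_hf\,dx.
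  \end{equation*}
  By the first expression, $q(h)\to\int f\varphi''$ as $h\to0.$
  By the second, $|q(h)|\leq\norm{f}{\ast}\norm{\varphi}{1}/h\to0$ as $h\to\infty.$
  We have $\delta_h\delta_h=\delta_{2h}-4\delta_h,$ since both sides have coefficients $1,-4,6,-4,1.$
  Therefore
  \begin{equation*}
    \int_\reals\Delta_2f(x,h)\,\Delta_2\varphi(x,h)\,dx=\frac{1}{h^2}\int_\reals f\,\delta_h\delta_h\varphi\,dx=4q(2h)-4q(h).
  \end{equation*}
  Integrating over $r<h<R$ against $dh/h,$ we obtain
  \begin{equation*}
    4\int_R^{2R}q(h)\,\frac{dh}{h}-4\int_r^{2r}q(h)\,\frac{dh}{h},
  \end{equation*}
  which tends to $-\kappa\int f\varphi''$ as $r\to0$ and $R\to\infty.$
  This proves \eqref{eq:identity}, and the choice $f=\varphi$ gives \eqref{eq:isometry}.
\end{proof}

Next we define the operator $T.$
Given a bounded Borel function $F$ on $\reals^2_+,$ write $\norm{F}{\infty}=\sup|F|$ and $v_h=K_h\ast F(\cdot,h).$
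By \eqref{eq:tent},
\begin{equation}
  \label{eq:slices}
  \norm{v_h}{\infty}\leq\norm{F}{\infty},\qquad\norm{v_h''}{\infty}\leq4\norm{F}{\infty}/h^2.
\end{equation}
Let $\ell_h=0$ for $h\leq1$ and $\ell_h(x)=v_h(0)+v_h'(0)x$ for $h>1,$ and put
\begin{equation*}
  TF(x)=-\frac{1}{\kappa}\int_0^\infty\bigl(v_h(x)-\ell_h(x)\bigr)\,dh.
\end{equation*}
The affine terms $\ell_h$ serve only to make the integral converge.
Indeed, by \eqref{eq:slices} the integrand is bounded by $\norm{F}{\infty}$ for $h\leq1$ and by $2\norm{F}{\infty}x^2/h^2$ for $h>1.$
So $TF$ is a continuous function, and it depends linearly on $F.$

\begin{lemma}
  \label{lemma:T}
  For every bounded Borel function $F$ we have $\norm{TF}{\ast}\leq3\norm{F}{\infty}$ and
  \begin{equation}
    \label{eq:adjoint}
    \int_{\reals^2_+}F\,\Delta_2\varphi\,d\mu=-\kappa\int_\reals(TF)\,\varphi''\,dx,\qquad\varphi\in\test(\reals).
  \end{equation}
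  Moreover, if $f\in\zyg,$ then $f-T(\Delta_2f)$ is affine.
\end{lemma}

\begin{proof}
  By \eqref{eq:basic} and \eqref{eq:slices}, for $x\in\reals$ and $s>0,$
  \begin{equation}
    \label{eq:onescale}
    |\delta_sv_h(x)|\leq4\norm{F}{\infty}\min(1,s^2/h^2).
  \end{equation}
  As $\delta_s\ell_h=0,$ integration in $h$ yields $|\delta_sTF(x)|\leq8s\norm{F}{\infty}/\kappa,$ and $8/\kappa<3.$
  As $\int\ell_h\varphi''=0,$ Fubini's theorem and \eqref{eq:tent} show that the right-hand side of \eqref{eq:adjoint} equals
  \begin{equation*}
    \int_0^\infty\!\!\int_\reals v_h\,\varphi''\,dx\,dh=\int_0^\infty\!\!\int_\reals F(x,h)\,\frac{\delta_h\varphi(x)}{h^2}\,dx\,dh,
  \end{equation*}
  which is the left-hand side.
  Finally, \eqref{eq:identity} and \eqref{eq:adjoint} with $F=\Delta_2f$ say that $f$ and $T(\Delta_2f)$ have the same distributional second derivative.
\end{proof}

\section{From the Reproducing Formula to the Distance}
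\label{sec:main}

It remains to relate Carleson sets to $\IBMO.$
Both directions come from \eqref{eq:isometry}.

\begin{lemma}
  \label{lemma:toBMO}
  If a bounded Borel function $F$ vanishes outside a Carleson set $E,$ then $TF\in\IBMO.$
\end{lemma}

\begin{proof}
  We may assume that $|F|\leq1.$
  Let $b=TF,$ fix $I$ and take $\varphi\in\test(I).$
  When $h<|I|,$ we have $\Delta_2\varphi(x,h)=0$ unless $(x,h)\in Q_{3I}.$
  We use the Cauchy--Schwarz inequality and \eqref{eq:isometry} in this range, and \eqref{eq:basic} when $h\geq|I|,$ to get
  \begin{equation*}
    \left|\int_{\reals^2_+}F\,\Delta_2\varphi\,d\mu\right|
    \leq\bigl(\kappa\,\mu(E\cap Q_{3I})\bigr)^{1/2}\norm{\varphi'}{2}+\int_{|I|}^\infty4\norm{\varphi}{1}\,\frac{dh}{h^2}.
  \end{equation*}
  The last term is $4\norm{\varphi}{1}/|I|\leq4\norm{\varphi}{\infty}\leq4|I|^{1/2}\norm{\varphi'}{2}.$
  Since $E$ is a Carleson set, \eqref{eq:adjoint} shows that the distribution $b'$ satisfies
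  \begin{equation*}
    |\langle b',\varphi'\rangle|\leq C|I|^{1/2}\norm{\varphi'}{2},\qquad\varphi\in\test(I),
  \end{equation*}
  where $C$ depends only on $E.$
  By the Riesz representation theorem, there is $\beta\in L^2(I)$ with $\norm{\beta}{2}\leq C|I|^{1/2}$ such that $\langle b'-\beta,\varphi'\rangle=0$ for all these $\varphi.$
  That is, $b'-\beta$ is constant on $I.$
  Hence $b'\in L^2(I)$ and
  \begin{equation*}
    \int_I|b'-(b')_I|^2\,dx=\int_I|\beta-\beta_I|^2\,dx\leq C^2|I|.\qedhere
  \end{equation*}
\end{proof}

\begin{lemma}
  \label{lemma:fromBMO}
  If $b\in\IBMO$ and $\eta>0,$ then $A(b,\eta)$ is a Carleson set.
\end{lemma}

\begin{proof}
  Fix $I$ and let $g$ be the compactly supported primitive of the mean zero function $(b'-(b')_{3I})\chi_{3I}.$
  Then $b-g$ is affine on $3I,$ so $\Delta_2b=\Delta_2g$ on $Q_I.$
  Applying \eqref{eq:isometry} to mollifications of $g$ and using Fatou's lemma, we find that
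  \begin{equation*}
    \eta^2\mu(A(b,\eta)\cap Q_I)\leq\int_{\reals^2_+}|\Delta_2g|^2\,d\mu\leq\kappa\norm{g'}{2}^2\leq3\kappa\norm{b'}{\BMO}^2|I|.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $b\in\IBMO$ and $\varepsilon>\norm{f-b}{\ast}.$
  Then $A(f,\varepsilon)$ is contained in $A(b,\varepsilon-\norm{f-b}{\ast}),$ which is a Carleson set by Lemma~\ref{lemma:fromBMO}.
  So $\varepsilon_0(f)\leq\varepsilon,$ and the lower bound follows.

  Conversely, suppose that $A=A(f,\varepsilon)$ is a Carleson set.
  By Lemma~\ref{lemma:toBMO}, the function $b=T(\chi_A\Delta_2f)$ is in $\IBMO.$
  By Lemma~\ref{lemma:T},
  \begin{equation*}
    \norm{f-b}{\ast}=\norm{T((1-\chi_A)\Delta_2f)}{\ast}\leq3\varepsilon,
  \end{equation*}
  because $|\Delta_2f|\leq\varepsilon$ outside $A.$
  This gives the upper bound.
\end{proof}

\section{The Exact Distance}
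\label{sec:exact}

To remove the factor $3$ we use the familiar principle that a slowly varying multiplier almost commutes with a well localised operator.
Let $\rho$ be the hyperbolic distance on $\reals^2_+,$ let $B(z,R)$ be the open hyperbolic disc of centre $z$ and radius $R,$ and let $d\lambda=dx\,dh/h^2$ be the hyperbolic area.
The maps $(x,h)\mapsto(a+cx,ch),$ with $a\in\reals$ and $c>0,$ act transitively, preserve $\rho$ and $\lambda,$ and multiply $\mu$ by $c.$

We first check that the level sets can be enlarged.
The two steps of the next proof have counterparts in \cite[Lemma~1]{NS} and \cite[Section~3]{SS}.

\begin{lemma}
  \label{lemma:neighbourhood}
  Let $f\in\zyg,$ $\varepsilon>\varepsilon_0(f)$ and $R>0.$
  Then the neighbourhood $E=\{w\in\reals^2_+\colon\rho(w,A(f,\varepsilon))<R\}$ is a Carleson set.
\end{lemma}

\begin{proof}
  We begin by showing that $\Delta_2f$ is uniformly continuous with respect to $\rho.$
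  In addition to \eqref{eq:slices}, we have $\norm{v_h'}{\infty}\leq\norm{K_h'}{1}\norm{F}{\infty}=2\norm{F}{\infty}/h.$
  Thus, for $x,y\in[-2,2],$
  \begin{equation*}
    \kappa|TF(x)-TF(y)|\leq\norm{F}{\infty}\left(2\int_0^1\min\Bigl(1,\frac{|x-y|}{h}\Bigr)dh+8|x-y|\right).
  \end{equation*}
  Since $\Delta_2g=\Delta_2T(\Delta_2g),$ it follows that the functions $\Delta_2g$ with $\norm{g}{\ast}\leq\norm{f}{\ast}$ are equicontinuous at the point $(0,1).$
  The uniform continuity follows on taking $g(u)=f(a+cu)/c,$ for which $\Delta_2g(x,h)=\Delta_2f(a+cx,ch).$

  Now pick $\varepsilon_0(f)<\varepsilon'<\varepsilon,$ so that $A'=A(f,\varepsilon')$ is a Carleson set.
  By the first step there is $r>0$ such that $B(z,r)\subseteq A'$ for all $z\in A(f,\varepsilon).$
  Put $S=R+r.$
  For $w\in E,$ the set $A'\cap B(w,S)$ contains a hyperbolic disc of radius $r,$ whose area $c_r>0$ does not depend on its centre.
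  For $w\in Q_I,$ the disc $B(w,S)$ lies in $Q_J,$ where $J=3e^SI.$
  Also, $\mu(B(z,S))=C_Sh$ when $z=(x,h).$
  By Fubini's theorem,
  \begin{align*}
    c_r\,\mu(E\cap Q_I)&\leq\int_{Q_I}\lambda(A'\cap B(w,S))\,d\mu(w)\\
    &\leq\int_{A'\cap Q_J}\mu(B(z,S))\,d\lambda(z)=C_S\,\mu(A'\cap Q_J).
  \end{align*}
  The last quantity is at most a constant times $|I|.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
  Fix $\varepsilon>\varepsilon_0(f)$ and let $A=A(f,\varepsilon).$
  In view of Theorem~\ref{thm:main}, it suffices to prove that $\dist(f,\IBMO)\leq\varepsilon.$
  If $A$ is empty, then $\norm{f}{\ast}\leq\varepsilon$ and we are done.
  Otherwise, for $R>0,$ define
  \begin{equation*}
    \theta(w)=\min\bigl(1,\rho(w,A)/R\bigr),\qquad b=T\bigl((1-\theta)\Delta_2f\bigr).
  \end{equation*}
  Lemmas~\ref{lemma:toBMO} and~\ref{lemma:neighbourhood} give $b\in\IBMO.$

  Fix $z=(x,s)\in\reals^2_+$ and put $F=(\theta-\theta(z))\Delta_2f.$
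  By Lemma~\ref{lemma:T}, the functions $f-b$ and $\theta(z)f+TF$ differ by an affine function, so
  \begin{equation*}
    \Delta_2(f-b)(z)=\theta(z)\Delta_2f(z)+\Delta_2TF(z).
  \end{equation*}
  The first term has modulus at most $\varepsilon,$ since $0\leq\theta\leq1$ and $\theta=0$ on $A.$
  For the second, note that $\delta_sv_h(x)$ involves only the values $F(y,h)$ with $|y-x|\leq s+h.$
  Such a point $(y,h)$ can be joined to $z$ by a vertical segment and a horizontal segment at height $\max(s,h).$
  Hence $\rho((y,h),z)\leq2+|\log(h/s)|,$ and so
  \begin{equation*}
    |F(y,h)|\leq\frac{\norm{f}{\ast}}{R}\bigl(2+|\log(h/s)|\bigr).
  \end{equation*}
  This bound may therefore replace $\norm{F}{\infty}$ in \eqref{eq:onescale}.
  Integrating in $h=su,$ we get
  \begin{equation*}
    |\Delta_2TF(z)|\leq\frac{4\norm{f}{\ast}}{\kappa R}\int_0^\infty(2+|\log u|)\min(1,u^{-2})\,du=\frac{24\norm{f}{\ast}}{\kappa R}.
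  \end{equation*}
  Since $z$ was arbitrary, $\norm{f-b}{\ast}\leq\varepsilon+24\norm{f}{\ast}/(\kappa R).$
  Letting $R\to\infty$ finishes the proof.
\end{proof}

\section{Open Problems}
\label{sec:open}

We close with two questions that have not been treated here.

\medskip

\textbf{1.} The distance formulas of \cite{NS} for Zygmund measures and Sobolev spaces, and those of \cite{SS} and \cite{D1} on $\reals^d,$ are stated up to multiplicative constants.
Which of them become equalities when the seminorm and the level sets are defined by the same differences?

\medskip

\textbf{2.} The distance in Theorem~\ref{thm:exact} is not attained when $f$ lies in the closure of $\IBMO$ but not in $\IBMO.$
Among the functions with $\varepsilon_0(f)>0,$ which ones have a best approximation in $\IBMO$?

\end{document}
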